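\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\Leb{\mathcal{L}_d}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Wolff's Theorem for Random Fractals]{Wolff's Theorem and Sharp Local Smoothing for Random Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subseteq\RR^d$ be a random Cantor set of any dimension $\alpha\in(0,d)$, or a Brownian path in dimension $d\ge3$ (so that $\alpha=2$). We prove that almost surely, for all Borel sets $K\subseteq(0,\infty)\times\RR^d$ at once, the union of the sets $rY+z$ over $(r,z)\in K$ has Hausdorff dimension $\min\{d,\alpha+\dim_H(K)\}$, and has positive Lebesgue measure when $\alpha+\dim_H(K)>d$. This is the exact analogue of the theorem of Wolff and Oberlin on unions of spheres, and it holds for Salem sets of every dimension. We deduce it from a local smoothing estimate: for large $p$, averaging over the dilates of $Y$ gains every number of derivatives less than $(\alpha+1)/p$ in $L^p$. This exponent is optimal.
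\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the sets
\[
K\cdot Y=\bigcup_{(r,z)\in K}(rY+z),
\]
where $Y\subseteq\RR^d$ and $K\subseteq(0,\infty)\times\RR^d$. When $Y$ is the unit sphere, $K\cdot Y$ has positive measure as soon as $\dim_H(K)>1$. This is a theorem of Wolff \cite{W00} for $d=2$ and of Oberlin \cite{O06} for $d\ge3$; see also \cite{B86,Mar87,W97}. In other words, positive measure occurs once the dimensions of $K$ and $Y$ add up to more than $d$.

Hambrook and Taylor \cite{HT} asked what remains true without curvature, and whether there are sets of every dimension that behave like the sphere. They treated product sets $K=R\times Z$, for which $K\cdot Y=RY+Z$. We show that standard random fractals of every dimension satisfy the full Wolff--Oberlin theorem, with no structural assumption on $K$.

We write $\Leb$ for Lebesgue measure, and $\dim_H$, $\dim_F$, $\overline{\dim}_M$ for Hausdorff, Fourier, and upper Minkowski dimension. We write $a\lesssim b$ if $a\le Cb$ for an unimportant constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$.

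\subsection{Main Results}\label{main-results}

The two main results are Theorems \ref{thm-union} and \ref{thm-smoothing}. The second implies the first. Both concern the following class of random measures, which is similar in spirit to the spatially independent martingales of Shmerkin and Suomala \cite{SS18}.

\begin{definition}\label{defn}
Let $0<\alpha<d$ and $0<\gamma\le\alpha/2$. Fix a tree with root $o$ and generations $\cD_0=\{o\},\cD_1,\cD_2,\ldots$. Assume that vertices of the same generation have equally many children and that $T_j=\#\cD_j\approx2^{\alpha j}$. Attach to each vertex $Q$ a random probability measure $\mu_Q$ on $\RR^d$, equal to the average of the measures attached to its children. We call $\mu=\mu_o$ a \emph{random $(\alpha,\gamma)$-measure} if there is a filtration $(\cF_j)$ such that the following hold for all $j\ge0$ and $Q\in\cD_j$.
\begin{enumerate}[(i)]
\item $\supp(\mu_Q)\subseteq B(y_Q,C_0(j+1)2^{-j})$, where $y_Q$ is $\cF_j$-measurable and $C_0$ is a finite random variable that does not depend on $j$ or $Q$.
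\item Given $\cF_j$, the measures $\mu_Q$, $Q\in\cD_j$, are independent.
\item The mean measure $\bar\mu_Q=\EE(\mu_Q\mid\cF_j)$ satisfies
\[
\Big|\int F\,d\bar\mu_Q\Big|\le C(2^{-j}N)^{-\gamma}\|F\|_\infty
\]
whenever $F$ is bounded and continuous and $\widehat F$ vanishes on $B(0,N)$. Here $C$ is a deterministic constant.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
For (a) and (b), take any $\alpha\in(0,d)$ and integers $1\le t_j\le2^d$ with $t_1\cdots t_j\approx2^{\alpha j}$.
\begin{enumerate}[(a)]
\item \emph{Random Cantor sets.} Start with $[1,2]^d$. At stage $j$, each surviving cube keeps $t_j$ of its $2^d$ dyadic children, chosen uniformly and independently. The natural measure on the limit set is a random $(\alpha,\gamma)$-measure with $\gamma=\min\{1,\alpha/2\}$. Constructions of this type are used in \cite{HT,LP09}.
\item \emph{Branching random walks.} On the same tree, put $y_o=0$, and put $y_Q=y_{Q^-}+2^{-j}X_Q$ when $Q\in\cD_j$ has parent $Q^-$. The $X_Q$ are independent with a common smooth, compactly supported density. Let $\mu_Q$ be the limit of the uniform measures on the positions of the descendants of $Q$. Here $\gamma=\alpha/2$. This is close to a construction of Bluhm \cite{Bl96}.
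\item \emph{Brownian motion.} For $d\ge3$, the occupation measure of a Brownian motion $(B_t)_{0\le t\le1}$ in $\RR^d$ is a random $(2,1)$-measure.
\end{enumerate}
These claims are checked in Section \ref{sec-examples}.
\end{example}

From now on, $\mu$ is a random $(\alpha,\gamma)$-measure and $Y=\supp(\mu)$. By (i), $\overline{\dim}_M(Y)\le\alpha$. Lemma \ref{decay} below gives $\dim_F(Y)\ge2\gamma$. So $Y$ is a Salem set whenever $\gamma=\alpha/2$, and Example \ref{examples}(b) supplies such sets for all $d$ and $\alpha$.

\begin{theorem}\label{thm-union}
Almost surely, every non-empty Borel set $K\subseteq(0,\infty)\times\RR^d$ has the following properties.
\begin{enumerate}[(a)]
\item If $\alpha+\dim_H(K)>d$, then $\Leb(K\cdot Y)>0$.
\item $\dim_H(K\cdot Y)=\min\{d,\alpha+\dim_H(K)\}$.
\end{enumerate}
\end{theorem}

The difficulty lies in the order of the quantifiers, since $K$ may be chosen with full knowledge of $Y$. The theorem has the following consequences.

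\begin{corollary}\label{cor}
Almost surely, the following hold for all non-empty Borel sets $R\subseteq(0,\infty)$ and $Z\subseteq\RR^d$ and all closed sets $E\subseteq\RR^d$.
\begin{enumerate}[(a)]
\item $\dim_H(RY+Z)\ge\min\{d,\dim_H(R)+\alpha+\dim_H(Z)\}$.
\item If $E$ contains a translate of $rY$ for each $r\in R$, then $\dim_H(E)\ge\min\{d,\alpha+\dim_H(R)\}$.
\item If for each $z\in Z$ there is an $r>0$ with $rY+z\subseteq E$, then $\dim_H(E)\ge\min\{d,\alpha+\dim_H(Z)\}$.
\end{enumerate}
In each case the set has positive measure if the sum exceeds $d$.
\end{corollary}

Indeed, take $K=R\times Z$ for (a), and $K=\{(r,z):rY+z\subseteq E\}$ for (b) and (c).

The analytic result behind Theorem \ref{thm-union} concerns the operator
\[
Af(r,z)=\int f(z+ry)\,d\mu(y).
\]

\begin{theorem}\label{thm-smoothing}
Almost surely, for all $(d+1+\alpha)/\gamma\le p<\infty$ and $s<(\alpha+1)/p$,
\begin{equation}\label{ls}
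\Big(\int_1^2\|Af(r,\cdot)\|_{W^{s,p}(\RR^d)}^p\,dr\Big)^{1/p}\lesssim\|f\|_{L^p(\RR^d)}.
\end{equation}
The inequality fails if $s>(\alpha+1)/p$.
\end{theorem}

When $\gamma=\alpha/2$ the range is $p\ge2+2(d+1)/\alpha$, and for Brownian motion it is $p\ge d+3$. We do not claim that this range of $p$ is optimal. For comparison, the sphere has $\alpha=d-1$, and \eqref{ls} is then the sharp local smoothing estimate for the wave equation. It was first proved for $d=2$ and large $p$ by Wolff \cite{W00}, and for $p\ge2(d+1)/(d-1)$ by Bourgain and Demeter \cite{BD}.

The proofs allow $r$ to be a matrix. Let $V$ be a linear space of real $d\times d$ matrices whose set $V^\times$ of invertible elements is non-empty. Put
\[
m=\dim V,\qquad k=\min_{\xi\ne0}\dim\{r^T\xi:r\in V\},
\]
so that $1\le k\le\min\{m,d\}$. Scalar dilations have $k=m=1$.

\begin{theorem}\label{thm-general}
Almost surely, the following hold for every such $V$.
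\begin{enumerate}[(a)]
\item If $U\subseteq V^\times$ is compact, $(d+k+\alpha)/\gamma\le p<\infty$, and $s<(\alpha+k)/p$, then \eqref{ls} holds with the integral in $r$ taken over $U$.
\item Let $K\subseteq V^\times\times\RR^d$ be a non-empty Borel set, and let $\delta=\alpha+\dim_H(K)-(m-k)$. If $\delta>d$, then $\Leb(K\cdot Y)>0$. If $\delta\le d$, then $\dim_H(K\cdot Y)\ge\delta$.
\end{enumerate}
\end{theorem}

For instance, complex dilations of the plane have $k=m=2$. So Theorem \ref{thm-union} holds for arbitrary Borel sets of orientation-preserving similarities of $\RR^2$.

\subsection{Dimensions and Notation}

We need two facts about dimension; see \cite[Chapter 8]{Mat95}. First, non-empty Borel sets $E$ and $F$, with $F$ bounded, satisfy
\begin{equation}\label{product}
\dim_H(E)+\dim_H(F)\le\dim_H(E\times F)\le\dim_H(E)+\overline{\dim}_M(F).
\end{equation}
Second, if $E$ is a non-empty Borel set and $t=0$ or $0<t<\dim_H(E)$, then some compact subset of $E$ carries a probability measure $\nu$ with $\nu(B(x,\rho))\lesssim\rho^t$ for all $x$ and $\rho$. This is Frostman's lemma.

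We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and use $\avg$ for averages. The \emph{spectrum} of a function is the support of its Fourier transform. Let $\sum_{j\ge0}P_j$ be a Littlewood--Paley decomposition of the identity. For $j\ge1$, $P_j$ is convolution with $\phi_j=2^{jd}\phi(2^j\cdot)$, where $\phi$ is a real, even Schwartz function with spectrum in $\{1/2\le|\xi|\le2\}$. Let $\widetilde P_j$ be similar operators with $\widetilde P_jP_j=P_j$. For $j\ge1$, their kernels $\widetilde\phi_j$ have spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$.

The expression $a\lessapprox b$ means that $a\le C_\epsilon2^{\epsilon j}b$ for every $\epsilon>0$. Constants in almost sure statements may depend on the realization. Finally, $A_Q$ is defined like $A$, with $\mu_Q$ in place of $\mu$.

\subsection{Discussion of Theorems \ref{thm-union} and \ref{thm-smoothing}}\label{discussion}

Hambrook and Taylor \cite[Theorem 1.1]{HT} bounded $\dim_H(RY+Z)$ from below by $\min\{d,\dim_F(RY)+\dim_H(Z)\}$. They conjectured that there are Salem sets $Y$ of each dimension with $\dim_F(RY)\ge\min\{d,\dim_F(R)+\dim_F(Y)\}$ for all compact $R$. They proved a version for $d=1$ in which $Y$ depends on $R$. We do not estimate $\dim_F(RY)$. However, Corollary \ref{cor}(a) is stronger than the bound on $RY+Z$ that their conjecture would give, because it has $\dim_H(R)$ in place of $\dim_F(R)$.

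For general $K$, earlier methods detect each of the two summands of $\alpha+1$ separately. If $\mu$ has optimal Fourier decay, then Plancherel's theorem and interpolation give \eqref{ls} for $p\ge2$ and $s<\alpha/p$. This leads to positive measure when $\dim_H(K)>d+1-\alpha$, which misses Theorem \ref{thm-union} by a full dimension.

In the other direction, {\L}aba \cite{L18} used decoupling to obtain a gain close to $1/p$ for Cantor measures on the line whose digits form $\Lambda(p)$ sets. Recently Cohen, Shmerkin, Wang, and Zakharov \cite{CSWZ}, building on work of Orponen and Shmerkin \cite{OS}, proved Marstrand's projection theorem for a wide class of fractal measures on the set of directions. On the line, for example, their result shows that $\{ry+z:(r,z)\in K\}$ has dimension $\min\{1,\dim_H(K)\}$ for a typical point $y$ of an Ahlfors regular set. This does not control the overlap between the sets belonging to different points $y$, which is where the term $\alpha$ must come from.

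There are also maximal theorems for random Cantor sets on the line, due to {\L}aba and Pramanik \cite{LP11} for $\alpha>2/3$ and to Shmerkin and Suomala \cite{SS22} for $\alpha>1/2$. They rest on bounds for intersections of boundedly many copies of $Y$, and they give positive measure when the centers $z$ fill a set of positive measure.

Power Fourier decay and Ahlfors regularity, even taken together, do not make the two gains add.

\begin{example}
Let $C$ be the middle-third Cantor set. Let $Z$ consist of the numbers in $[0,1]$ with a ternary expansion that vanishes in places $n^3+1,\ldots,n^3+n$ for all $n\ge1$. Then $\dim_H(Z)=1$. Modulo $1$, the set $3^{n^3}(C+Z)$ lies in $C+[0,3^{-n}]$, so $C+Z$ has measure zero. Now let $Y_0=\exp(C)$ and $R=\exp(Z)$. The set $Y_0$ is Ahlfors regular and has positive Fourier dimension \cite{MS18}. Thus $\dim_H(R)+\dim_F(Y_0)>1$, and yet $RY_0$ has measure zero.
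\end{example}

In this example, different small pieces of $Y_0$ are dilates of each other. The new ingredient in our proof is that a random set has the opposite property in a strong form. A bounded high-frequency function on a small cube can correlate with copies of only a few pieces of $\mu$ (Lemma \ref{list}). Roughly speaking, the local appearance of a small set $K\cdot Y$ near the point $ry+z$ reveals $y$.

\section{Proof of Theorems \ref{thm-union}, \ref{thm-smoothing}, and \ref{thm-general}}\label{sec-deduction}

All three theorems follow from the next estimate, which is proved in Section \ref{sec-main}.

\begin{prop}\label{main-prop}
Almost surely, for every $V$, every compact $U\subseteq V^\times$, and every finite $p\ge(d+k+\alpha)/\gamma$,
\begin{equation}\label{main-est}
\|AP_jf\|_{L^p(U\times\RR^d)}^p\lessapprox2^{-(\alpha+k)j}\|f\|_p^p.
\end{equation}
\end{prop}

Summing over $j$ gives Theorem \ref{thm-general}(a), and in particular \eqref{ls}.

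\subsection{Proof of Theorem \ref{thm-general}(b)}\label{sec-lower}

Let $\nu$ be a Frostman measure of exponent $t$ on a compact subset of $K$, and put $\delta'=\alpha+t-(m-k)$. We can make $\delta'$ as close to $\delta$ as we like. Let $\sigma$ be the image of $\nu\times\mu$ under $(r,z,y)\mapsto z+ry$. It is a probability measure carried by a compact subset of $K\cdot Y$. Let $U\subseteq V^\times$ be a compact neighborhood of the projection of $\supp(\nu)$ to $V$, and fix $p$ as in Proposition \ref{main-prop}.

Since $Y$ is bounded, $F=AP_jf$ has spectrum in a ball of radius $O(2^j)$ in $V\times\RR^d$. Hence $|F|^p\lesssim|F|^p*|\Psi_j|$, where $\Psi_j=2^{j(m+d)}\Psi(2^j\cdot)$ for a fixed even Schwartz function $\Psi$. We have $|\Psi_j|*\nu\lesssim2^{j(m+d-t)}$ everywhere. For $r\notin U$, we have $|\Psi_j|*\nu\lesssim_M2^{-Mj}(1+|r|)^{-M}$ for every $M$. Also $\|F(r,\cdot)\|_p\lesssim\|f\|_p$ for all $r$. Therefore \eqref{main-est} gives
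\[
\int|AP_jf|^p\,d\nu\lessapprox2^{j(d-\delta')}\|f\|_p^p.
\]
Because $\int f\,P_j\sigma\,dx=\int AP_jf\,d\nu$, duality yields
\begin{equation}\label{besov}
\|P_j\sigma\|_{p'}\lessapprox2^{j(d-\delta')/p}.
\end{equation}
If $\delta'>d$, then $\sigma$ has a density in $L^{p'}$, and so $\Leb(K\cdot Y)>0$.

Now suppose $0<\beta<\delta'\le d$. Let $E_n$ be a union of at most $2^{\beta n}$ dyadic cubes of side $2^{-n}$. Mollifying the indicator function of a neighborhood of $E_n$ gives a smooth function $g\ge\one_{E_n}$ with
\[
\|\widetilde P_jg\|_p\lesssim2^{(\beta-d)n/p}\min\{1,2^{d(n-j)}\}.
\]
By \eqref{besov}, for every small $\epsilon>0$,
\[
\sigma(E_n)\le\sum_{j\ge0}\|P_j\sigma\|_{p'}\|\widetilde P_jg\|_p\lesssim_\epsilon2^{(\beta-\delta'+\epsilon)n/p}.
\]
This is summable in $n$. For every $n_0$, a set of Hausdorff dimension less than $\beta$ can be covered by a union $\bigcup_{n\ge n_0}E_n$ of such sets. So it is $\sigma$-null. Thus $\dim_H(K\cdot Y)\ge\delta'$. \qed

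\subsection{Proof of the Upper Bounds}

The map $(r,z,y)\mapsto z+ry$ is locally Lipschitz. So \eqref{product} gives $\dim_H(K\cdot Y)\le\dim_H(K)+\alpha$. Together with Theorem \ref{thm-general}(b), this proves Theorem \ref{thm-union}.

Suppose \eqref{ls} held with $s>(\alpha+1)/p$. Then \eqref{main-est} would hold for $U=[1,2]$ with $sp$ in place of $\alpha+k$. Running Section \ref{sec-lower} with $K=\{(3/2,0)\}$ would give $\dim_H(Y)\ge\min\{d,sp-1\}>\alpha$, which is false. This completes the proof of Theorem \ref{thm-smoothing}. \qed

\subsection{Verification of Example \ref{examples}}\label{sec-examples}

In (a) and (b), let $\cF_j$ be generated by the first $j$ stages. Then (i) and (ii) are immediate. In (a), $\bar\mu_Q$ is normalized Lebesgue measure on the corresponding cube. In (b), it is the convolution of a probability measure with a fixed smooth density rescaled by $2^{-j-1}$.

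In (c), let $\cD_j$ consist of the $4$-adic subintervals of $[0,1]$ of length $4^{-j}$. Let $\mu_Q$ be the normalized occupation measure of $Q$, and let $\cF_j$ be generated by the values of $B$ at the multiples of $4^{-j}$. L\'evy's modulus of continuity gives (i). Given $\cF_j$, the pieces of the path are independent Brownian bridges, which gives (ii). The measure $\bar\mu_Q$ is the average over $0<t<1$ of Gaussian measures with covariance $4^{-j}t(1-t)I$.

It remains to check (iii). Let $\theta$ be an even Schwartz function such that $\widehat\theta$ equals $1$ near $0$ and is supported in $B(0,1/2)$. Put $\theta_N=N^d\theta(N\cdot)$. If $\widehat F$ vanishes on $B(0,N)$, then $F*\theta_N=0$, so
\[
\Big|\int F\,d\bar\mu_Q\Big|\le\|F\|_\infty\|\bar\mu_Q-\bar\mu_Q*\theta_N\|_1.
\]
In (a) and (c), translation by $x$ changes $\bar\mu_Q$ by $O(2^j|x|)$ in $L^1$. For (c), this uses $\int_0^1(t(1-t))^{-1/2}dt<\infty$. So the last norm is $O(\min\{1,2^j/N\})$. In (b), it is $O(\min\{1,(2^j/N)^M\})$ for every $M$. \qed

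\section{Proof of Proposition \ref{main-prop}}\label{sec-main}

The proof has three parts. Section \ref{sec-prob} contains all of the probability and is the source of the factor $2^{-\alpha j}$. Section \ref{sec-dilation} obtains the factor $2^{-kj}$ from the integration in $r$. Section \ref{sec-conclusion} combines the two.

\subsection{Proof of Proposition \ref{main-prop}: Probabilistic Estimates}\label{sec-prob}

\begin{lemma}\label{concentration}
Let $0\le i\le j$, $Q\in\cD_i$, and $b>0$. Let $F$ be continuous, with $\|F\|_\infty\le1$ and $\widehat F=0$ on $B(0,b2^j)$. Then, for all $\lambda>0$,
\[
\PP\Big(\Big|\int F(y-y_Q)\,d\mu_Q(y)\Big|>\lambda\sqrt{j+1}\,2^{-\gamma(j-i)}\ \Big|\ \cF_i\Big)\le Ce^{-c\lambda^2},
\]
where $c,C>0$ are deterministic and do not depend on $i$, $j$, $Q$, or $F$.
\end{lemma}

\begin{proof}
We may assume $F$ is real. Let $i\le h\le j$, and let $S\in\cD_h$ be $Q$ or a descendant of $Q$. Put
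\[
X_S=\int F(y-y_Q)\,d\mu_S(y),\qquad\bar X_S=\EE(X_S\mid\cF_h).
\]
Since $y_Q$ is $\cF_h$-measurable, (iii) gives $|\bar X_S|\le C2^{-\gamma(j-h)}$. We claim that, for all real $t$,
\[
\EE\big(\exp(t(X_S-\bar X_S))\mid\cF_h\big)\le\exp(t^2v_h/2),
\]
where
\[
v_j=1,\qquad v_h=\frac{T_h}{T_{h+1}}v_{h+1}+C^22^{-2\gamma(j-h-1)}.
\]
For $h=j$, this is Hoeffding's lemma. For $h<j$, write
\[
X_S-\bar X_S=\avg_{S'}(X_{S'}-\bar X_{S'})+\Big(\avg_{S'}\bar X_{S'}-\bar X_S\Big),
\]
with averages over the $T_{h+1}/T_h$ children of $S$. Given $\cF_{h+1}$, the first term is an average of independent variables, to which we apply the inductive hypothesis. The second term is $\cF_{h+1}$-measurable and has mean zero given $\cF_h$, so Hoeffding's lemma applies to it. This proves the claim.

Because $2\gamma\le\alpha$,
\[
v_i\lesssim\sum_{h=i}^j2^{-\alpha(h-i)}2^{-2\gamma(j-h)}\le(j+1)2^{-2\gamma(j-i)}.
\]
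The lemma follows from the exponential Markov inequality and the bound on $\bar X_Q$.
\end{proof}

\begin{lemma}\label{decay}
Almost surely, for all $i\ge0$, $Q\in\cD_i$, and $\zeta\in\RR^d$,
\[
|\widehat{\mu_Q}(\zeta)|\lesssim\log^2(2+|\zeta|)\,(1+2^{-i}|\zeta|)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
The bound is trivial if $|\zeta|\le2^i$ or $|\zeta|\lesssim1$. For each $j\ge1$, take a $2^{-dj}$-net of size $2^{O(j)}$ in $\{2^j\le|\zeta|\le2^{j+1}\}$. Apply Lemma \ref{concentration} with $\lambda=j$ to the corresponding characters, for all $i\le j$ and $Q\in\cD_i$. The total probability of failure is at most $2^{O(j)}e^{-cj^2}$, so the Borel--Cantelli lemma gives the bound on the nets. The functions $\widehat{\mu_Q}$ are uniformly Lipschitz, since $Y$ is bounded. So the bound extends to all $\zeta$.
\end{proof}

Let $U$ be a compact set of invertible matrices, and let $0\le i\le j$. Call a measurable function $u$ \emph{$i$-local} if $|u|\le\one_W$ for some translate $W$ of $[0,2^{-i})^d$. For such $u$, define
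\[
\Lambda_{i,j}(u)=\Big\{Q\in\cD_i:\ \sup_{U\times\RR^d}|A_QP_ju|>j^22^{-\gamma(j-i)}\Big\}.
\]
This is the list of pieces of $\mu$ that have a copy correlating with $u$ at frequency $2^j$. The next lemma bounds its length in terms of $j-i$, up to a power of $j$, however large $\cD_i$ may be. The counting is the same as in the proof that random codes are list decodable \cite{E91}.

\begin{lemma}\label{list}
Almost surely, the following holds for every $U$. For all sufficiently large $j$, all $0\le i\le j$, and all $i$-local $u$,
\[
\#\Lambda_{i,j}(u)\le j^d2^{d(j-i)}.
\]
\end{lemma}

\begin{proof}
By exhausting the invertible matrices with countably many compact sets, we may fix $U$. The list does not change when $u$ is translated, so we may take $W=[0,2^{-i})^d$. Put $\ell=j-i$ and $n=j^d2^{d\ell}$.

We first reduce to finitely many functions $u$. Split $W$ into $2^{d\ell}$ cubes $w+2^{-j}[0,1)^d$. Then
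\[
P_ju(x)=\sum_w\int_{[0,1)^d}\phi(2^j(x-w)-x')\,u(w+2^{-j}x')\,dx'.
\]
Record the moments $\int_{[0,1)^d}(x')^au(w+2^{-j}x')\,dx'$ for all $w$ and all multi-indices $|a|<j$. These are at most $n$ complex numbers of modulus at most $1$. Since $\phi$ has compact spectrum, $\|\partial^a\phi\|_\infty\le C^{|a|+1}$. So if the moments of $u$ and $u'$ agree to within $2^{-3dj}$, then Taylor's theorem gives
\[
\|P_ju-P_ju'\|_\infty\lesssim2^{dj}\big(2^{-3dj}+C^j/j!\big).
\]
The left side is therefore at most $2^{-dj}$ for large $j$. Hence there is a deterministic family $\mathcal U$ of functions bounded by $\one_W$, with $\#\mathcal U\le e^{Cjn}$, such that each $u$ has a $u'\in\mathcal U$ with $\|P_ju-P_ju'\|_\infty\le2^{-dj}$.

Next, let $\mathcal N$ be a $2^{-(d+2)j}$-net of size $2^{O(j)}$ in $U\times B(0,j^22^{-i})$. For $u'\in\mathcal U$ and $Q\in\cD_i$, let $\mathcal E(Q,u')$ be the event that
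\[
\Big|\int P_ju'(x+r(y-y_Q))\,d\mu_Q(y)\Big|>\tfrac12j^22^{-\gamma\ell}\quad\text{for some }(r,x)\in\mathcal N.
\]
The function $y\mapsto P_ju'(x+ry)$ is $O(1)$, and its spectrum avoids a ball $B(0,b2^j)$ with $b=b(U)>0$. By Lemma \ref{concentration}, $\PP(\mathcal E(Q,u')\mid\cF_i)\le e^{-cj^3}$ for large $j$. For fixed $u'$, these events are independent given $\cF_i$. So the probability that at least $n$ of them occur for some $u'\in\mathcal U$ is at most
\[
e^{Cjn}\big(T_ie^{-cj^3}\big)^n\le e^{-j}
\]
for large $j$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many pairs $i\le j$.

Finally, let $u$ be arbitrary and let $u'\in\mathcal U$ approximate it. We show that $Q\in\Lambda_{i,j}(u)$ implies $\mathcal E(Q,u')$, once $j$ is large in terms of $C_0$ and $U$. Choose $(r,z)$ with $|A_QP_ju(r,z)|>j^22^{-\gamma\ell}$, and put $x=z+ry_Q$. Suppose $|x|\ge j^22^{-i}$. By (i), the set $z+r\supp(\mu_Q)$ would then have distance at least $2^{-i}$ from $W$. This would force $|A_QP_ju(r,z)|\lesssim2^{-d\ell}$, a contradiction. So $|x|<j^22^{-i}$. Replacing $u$ by $u'$ and $(r,x)$ by the nearest point of $\mathcal N$ changes the integral by at most $2\cdot2^{-dj}$, because $\|\nabla P_ju'\|_\infty\lesssim2^j$. Thus $\mathcal E(Q,u')$ occurs.
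\end{proof}

The rest of the proof is deterministic. We fix a realization for which Lemmas \ref{decay} and \ref{list} hold. We also fix $V$, with its Euclidean structure, and a finite $p\ge(d+k+\alpha)/\gamma$. Note that $p>2$ and $\gamma p>2k$. Since $AP_j$ is trivially bounded, we may assume that $j$ is large.

\subsection{Proof of Proposition \ref{main-prop}: The Gain from Dilations}\label{sec-dilation}

The goal of this section is the following decoupling inequality. A related inequality for $\Lambda(p)$ Cantor sets on the line was proved by {\L}aba \cite{L18}, following {\L}aba and Wang \cite{LW}. We use only the Fourier decay of the pieces $\mu_Q$.

\begin{lemma}\label{decoupling}
Let $U,U'\subseteq V$ be compact, with $U$ in the interior of $U'$. For $S\in\cD_j$, let $g_S$ be a Schwartz function with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. For a vertex $Q$ of generation at most $j$, let $G_Q$ be the average of $A_Sg_S$ over those $S\in\cD_j$ that equal $Q$ or descend from $Q$. Then, for $0\le i\le j$,
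\[
\|G_o\|_{L^p(U\times\RR^d)}^p\lessapprox2^{-ki}\avg_{Q\in\cD_i}\|G_Q\|_{L^p(U'\times\RR^d)}^p+2^{-2dj}\max_S\|g_S\|_p^p.
\]
\end{lemma}

We move down the tree $L=\lceil\eta j\rceil$ generations at a time, where $\eta>0$ is small and fixed. Put $w=2^{L-j}$, and define
\[
\|F\|_X=\bigg(\int_{\RR^d}\Big(w^{-d}\int_{B(x,w)}|F|^2\Big)^{p/2}dx\bigg)^{1/p}.
\]
Local $L^2$ averages of this kind are familiar from decoupling and ball inflation \cite{BD,GLW}. Here the radius $w$ stays the same at every step, so we pay for the passage between $X$ and $L^p$ only once.

The norm of $X$ is translation invariant, and replacing $w$ by $3w$ gives an equivalent norm. H\"older's inequality gives $\|F\|_X\lesssim\|F\|_p$. If $F=\widetilde P_jF$, then also
\begin{equation}\label{bernstein}
\|F\|_p\lesssim2^{dL/2}\|F\|_X.
\end{equation}
To see this, split the integral $F*\widetilde\phi_j$ into cubes of side $w$ and apply the Cauchy--Schwarz inequality on each. The $L^2$ norms of $\widetilde\phi_j$ on these cubes sum to $O(2^{jd/2})$.

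For an integer $h\ge0$ with $h+2L\le j$, put
\[
\rho=\frac{2^{h+L-j}}{C_1j},
\]
where $C_1$ is large in terms of $C_0$ and $d$. The next lemma is the single step.

\begin{lemma}\label{step}
Let $Q\in\cD_h$. Let $(\Omega,\pi)$ be a probability space, and let $y:\Omega\to\RR^d$ have law $\mu_Q$. Let $(F_\omega)_{\omega\in\Omega}$ be a measurable family of functions in $L^p$ with $F_\omega=\widetilde P_jF_\omega$. Then, for every cube $I\subseteq V$ of side $\rho$,
\[
\avg_{v\in I}\Big\|\int F_\omega(\cdot+vy(\omega))\,d\pi(\omega)\Big\|_X^p\lesssim j^{p+k}2^{-kL}\int\|F_\omega\|_X^p\,d\pi(\omega).
\]
\end{lemma}

\begin{proof}
Write $\Theta=j^{p+k}2^{-kL}$. If $v_0$ is the center of $I$, we replace $F_\omega$ by $F_\omega(\cdot+v_0y(\omega))$. So we may assume that $I$ is centered at $0$.

We first prove that, for $2^{j-2}\le|\xi|\le2^{j+2}$ and $a\in L^2(\pi)$,
\begin{equation}\label{restriction}
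\avg_{v\in I}\Big|\int a(\omega)e(\xi\cdot vy(\omega))\,d\pi(\omega)\Big|^p\lesssim\Theta\|a\|_{L^2(\pi)}^p.
\end{equation}
This is the Stein--Tomas argument, as used for fractal measures in \cite{Mo00}. The $k$-th singular value of $v\mapsto v^T\xi/|\xi|$ is a positive continuous function of $\xi/|\xi|$. So there is a $k$-dimensional subspace $V_\xi\subseteq V$ on which $|v^T\xi|\gtrsim2^j|v|$. Let $J$ be the intersection of $I$ with a translate of $V_\xi$. Let $\mathcal T$ send $a$ to the integral in \eqref{restriction}, viewed as a function on $J$. The kernel of $\mathcal T\mathcal T^*$ is $\widehat{\mu_Q}((v'-v)^T\xi)$. By Lemma \ref{decay}, its modulus is
\[
\lesssim j^2(1+2^{j-h}|v-v'|)^{-\gamma}.
\]
Since $\gamma p/2>k$, Young's inequality gives
\[
\|\mathcal T\mathcal T^*\|_{L^{p'}(J)\to L^p(J)}\lesssim j^22^{2k(h-j)/p}.
\]
Hence $\int_J|\mathcal Ta|^p\lesssim j^p2^{k(h-j)}\|a\|_2^p$. Integrating over the translates of $V_\xi$ and dividing by $\rho^m$ multiplies this bound by $O(\rho^{-k})$. This proves \eqref{restriction}.

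We return to the lemma. By translation invariance, we may replace the shift $vy(\omega)$ by $v(y(\omega)-y_Q)$. By (i) and the choice of $C_1$, this shift has length at most $w$. For $x\in\RR^d$, put $F_\omega^x=F_\omega\one_{B(x,3w)}$ and write
\[
F_\omega=\widetilde P_jF_\omega^x+\widetilde P_j(F_\omega-F_\omega^x).
\]
We use this decomposition to estimate the $L^2$ average over $B(x,w)$.

On $B(x,2w)$, the second term is bounded by $|F_\omega|*\tau$, where $\tau=|\widetilde\phi_j|\one_{\RR^d\setminus B(0,w)}$. We have $\|\tau\|_1\lesssim2^{-kL}$. By Minkowski's inequality, for each $v\in I$ this term contributes $O(2^{-kL}\int\|F_\omega\|_X\,d\pi)$ to the $X$ norm, which is acceptable.

For the first term, Plancherel's theorem gives
\begin{multline*}
\Big\|\int\widetilde P_jF_\omega^x(\cdot+v(y(\omega)-y_Q))\,d\pi\Big\|_2\\
\lesssim\bigg(\int_{2^{j-2}\le|\xi|\le2^{j+2}}\Big|\int\widehat{F_\omega^x}(\xi)e(\xi\cdot vy(\omega))\,d\pi\Big|^2d\xi\bigg)^{1/2}.
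\end{multline*}
Take the normalized $L^p$ norm in $v\in I$. Since $p\ge2$, Minkowski's inequality moves this norm inside the $\xi$ integral. By \eqref{restriction}, the result is
\[
\lesssim\Theta^{1/p}\Big(\int\|F_\omega^x\|_2^2\,d\pi\Big)^{1/2}\le\Theta^{1/p}\Big(\int\|F_\omega\|_{L^2(B(x,3w))}^p\,d\pi\Big)^{1/p}.
\]
Now multiply by $w^{-d/2}$, raise to the power $p$, and integrate in $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decoupling}]
It suffices to prove the bound with a loss of $2^{O(\eta j)}$. For $i<L$, that follows from Jensen's inequality, so assume $i\ge L$.

Let $\psi$ be a Schwartz function on $V$ such that $\widehat\psi$ equals $1$ on $B(0,2)$ and is supported in $B(0,4)$. Write $\psi_t=t^{-m}\psi(\cdot/t)$. Choose a smooth function $\chi_0$ that is supported in $U'$ and equals $1$ on $U$, and put $\chi=\chi_0*\psi_{2^{-L}}$. Then $\chi$ has spectrum in $B(0,2^{L+2})$, and
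\begin{equation}\label{cutoff}
\|\chi-\chi_0\|_\infty+\|\chi-\chi_0\|_p\lesssim_M2^{-ML}\quad\text{for every }M.
\end{equation}
Define
\[
H_Q(r,z)=\chi(r)G_Q(r,z),\qquad D_h=\avg_{Q\in\cD_h}\int_V\|H_Q(r,\cdot)\|_X^p\,dr.
\]
By Jensen's inequality, $D_h$ is non-decreasing in $h$. We claim that
\begin{equation}\label{recursion}
D_h\lesssim j^{p+k}2^{-kL}D_{h+L}\quad\text{if }h+2L\le j.
\end{equation}

Let $Q\in\cD_h$, let $Q'\in\cD_{h+L}$ descend from $Q$, and let $y\in\supp(\mu_{Q'})$. For fixed $(r,z)$, the function $v\mapsto G_{Q'}(r-v,z+vy)$ is a superposition of the characters $e(\xi\cdot v(y-y'))$, with $|\xi|\le2^{j+1}$ and $y'\in\supp(\mu_{Q'})$. By (i), the function $v\mapsto H_{Q'}(r-v,z+vy)$ has spectrum in the ball about $0$ of radius
\[
2^{L+2}+O(C_0j2^{j-h-L})\le1/\rho.
\]
Consequently
\[
H_{Q'}(r,z)=\int_V\psi_\rho(v)H_{Q'}(r-v,z+vy)\,dv.
\]
Let $\pi$ be the law of the pair $\omega=(Q',y)$ obtained by choosing $Q'$ uniformly and then $y$ according to $\mu_{Q'}$. Under $\pi$, the point $y$ has law $\mu_Q$. Averaging the last identity gives
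\[
H_Q(r,z)=\int_V\psi_\rho(v)\int H_{Q'}(r-v,z+vy)\,d\pi\,dv.
\]
Apply Minkowski's and H\"older's inequalities, and substitute $r'=r-v$. We obtain
\[
\int_V\|H_Q(r,\cdot)\|_X^p\,dr\lesssim\int_V\int_V|\psi_\rho(v)|\,\Big\|\int H_{Q'}(r',\cdot+vy)\,d\pi\Big\|_X^p\,dv\,dr'.
\]
Tile $V$ by cubes $I$ of side $\rho$, and note that $\sum_I\rho^m\sup_I|\psi_\rho|\lesssim1$. For each $r'$ and $I$, apply Lemma \ref{step} with $F_\omega=H_{Q'}(r',\cdot)$. Averaging over $Q$ proves \eqref{recursion}.

Let $n$ be the largest integer with $(n+1)L\le i$. Then $n\le1/\eta$ and $nL>i-2L$. Iterating \eqref{recursion} gives
\[
D_0\lesssim_\eta j^{(p+k)/\eta}2^{2kL}2^{-ki}D_i.
\]
By \eqref{bernstein} and \eqref{cutoff},
\begin{align*}
\|G_o\|_{L^p(U\times\RR^d)}^p&\lesssim2^{dpL/2}D_0,\\
D_i&\lesssim\avg_{Q\in\cD_i}\|G_Q\|_{L^p(U'\times\RR^d)}^p+C_M2^{-ML}\max_S\|g_S\|_p^p.
\end{align*}
Taking $M\ge2d/\eta$ finishes the proof.
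\end{proof}

\subsection{Proof of Proposition \ref{main-prop}: Conclusion}\label{sec-conclusion}

Let $U'\subseteq V^\times$ be a compact neighborhood of $U$, and form the lists $\Lambda_{i,j}$ with respect to $U'$. Assume first that $|f|\le\one_E$, where $E$ is a bounded measurable set.

We give each piece of $\mu$ only the part of $f$ with which it correlates. For $0\le i\le j$ and $Q\in\cD_i$, define
\[
f_Q=\sum_{W:\ Q\in\Lambda_{i,j}(f\one_W)}f\one_W,
\]
where $W$ runs over the dyadic cubes of side $2^{-i}$. We need two estimates.

The first is
\begin{equation}\label{sup}
|A_QP_j(f-f_Q)|\lessapprox2^{-\gamma(j-i)}\quad\text{on }U'\times\RR^d.
\end{equation}
Indeed, by (i), only $O(j^d)$ cubes $W$ come within distance $2^{-i}$ of $z+r\supp(\mu_Q)$. Each of them that appears in $f-f_Q$ contributes at most $j^22^{-\gamma(j-i)}$, by the definition of the lists. The remaining cubes together contribute at most $\int_{|x|\ge2^{-i}}|\phi_j|\lesssim2^{-d(j-i)}$.

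For the second, Lemma \ref{list} gives
\[
\sum_{Q\in\cD_i}\|f_Q\|_2^2\le j^d2^{d(j-i)}\Leb(E).
\]
For fixed $r$, the operator $A_Q$ has Fourier multiplier $\widehat{\mu_Q}(-r^T\xi)$. So Plancherel's theorem and Lemma \ref{decay} give
\begin{equation}\label{L2}
\avg_{Q\in\cD_i}\|A_QP_jf_Q\|_{L^2(U'\times\RR^d)}^2\lessapprox2^{-\alpha i}\,2^{(d-2\gamma)(j-i)}\Leb(E).
\end{equation}

Put $B_i=\avg_{Q\in\cD_i}A_QP_jf_Q$ for $0\le i\le j$, and put $B_{j+1}=0$. Then
\begin{equation}\label{telescope}
AP_jf=AP_j(f-f_o)+\sum_{i=0}^j(B_i-B_{i+1}).
\end{equation}
On $U\times\RR^d$, the first term is $\lessapprox2^{-\gamma j}$ pointwise by \eqref{sup}. Its $L^2$ norm is $\lessapprox2^{-\gamma j}\Leb(E)^{1/2}$ by Lemma \ref{decay}. Hence
\[
\|AP_j(f-f_o)\|_{L^p(U\times\RR^d)}^p\lessapprox2^{-\gamma pj}\Leb(E)\le2^{-(\alpha+k)j}\Leb(E).
\]

Now fix $i<j$. For $S\in\cD_j$, let $Q\in\cD_i$ and $Q'\in\cD_{i+1}$ lie on the path from the root to $S$, and put $g_S=P_j(f_Q-f_{Q'})$. Then $\|g_S\|_p^p\lesssim\Leb(E)$. In the notation of Lemma \ref{decoupling}, we have $G_o=B_i-B_{i+1}$ and
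\[
G_Q=A_QP_jf_Q-\avg_{Q'}A_{Q'}P_jf_{Q'}\quad\text{for }Q\in\cD_i,
\]
where $Q'$ runs over the children of $Q$. By \eqref{sup}, both terms on the right differ from $A_QP_jf$ by $\lessapprox2^{-\gamma(j-i)}$. So $|G_Q|\lessapprox2^{-\gamma(j-i)}$ on $U'\times\RR^d$. By \eqref{L2} for $i$ and $i+1$ and Jensen's inequality, the bound \eqref{L2} also holds with $G_Q$ in place of $A_QP_jf_Q$. When $i=j$, all of these bounds hold with $g_S=P_jf_S$. In every case,
\[
\avg_{Q\in\cD_i}\|G_Q\|_{L^p(U'\times\RR^d)}^p\lessapprox2^{-\alpha i}\,2^{(d-\gamma p)(j-i)}\Leb(E).
\]
Lemma \ref{decoupling} now gives
\begin{align*}
\|B_i-B_{i+1}\|_{L^p(U\times\RR^d)}^p&\lessapprox\big(2^{-(\alpha+k)j}\,2^{(d+k+\alpha-\gamma p)(j-i)}+2^{-2dj}\big)\Leb(E)\\
&\lesssim2^{-(\alpha+k)j}\Leb(E),
\end{align*}
because $\gamma p\ge d+k+\alpha$ and $\alpha+k\le2d$. Summing the $j+2$ terms of \eqref{telescope}, we conclude that
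\begin{equation}\label{restricted}
\|AP_jf\|_{L^p(U\times\RR^d)}^p\lessapprox2^{-(\alpha+k)j}\Leb(E)\quad\text{whenever }|f|\le\one_E.
\end{equation}
By approximation, this holds for all sets $E$ of finite measure.

It remains to pass to general $f$. We proved \eqref{restricted} for every finite exponent that is at least $(d+k+\alpha)/\gamma$. Use it for an exponent $p_1>p$, and interpolate with the trivial bound $\|AP_j\|_{L^2\to L^2}\lesssim1$. The Marcinkiewicz theorem for restricted type estimates gives
\[
\|AP_j\|_{L^p(\RR^d)\to L^p(U\times\RR^d)}\lessapprox2^{-\vartheta(\alpha+k)j/p_1},\qquad\frac1p=\frac{\vartheta}{p_1}+\frac{1-\vartheta}2.
\]
Since $\vartheta/p_1\to1/p$ as $p_1\to p$, this proves \eqref{main-est}. \qed

\begin{thebibliography}{99}

\bibitem{Bl96} C. Bluhm, \emph{Random recursive construction of Salem sets}, Ark. Mat. \textbf{34} (1996), 51--63.

\bibitem{B86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

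\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang, and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem{E91} P. Elias, \emph{Error-correcting codes for list decoding}, IEEE Trans. Inform. Theory \textbf{37} (1991), 5--12.

\bibitem{GLW} S. Gan, B. Liu, and S. Wu, \emph{Lebesgue measure of distance sets and $L^2$ ball inflation}, arXiv:2610.05015.

\bibitem{HT} K. Hambrook and K. Taylor, \emph{Measure and dimension of sums and products}, arXiv:1810.11553.

\bibitem{L18} I. {\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures}, arXiv:1808.05657.

\bibitem{LP09} I. {\L}aba and M. Pramanik, \emph{Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

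\bibitem{LP11} I. {\L}aba and M. Pramanik, \emph{Maximal operators and differentiation theorems for sparse sets}, Duke Math. J. \textbf{158} (2011), 347--411.

\bibitem{LW} I. {\L}aba and H. Wang, \emph{Decoupling and near-optimal restriction estimates for Cantor sets}, arXiv:1607.08302.

\bibitem{Mar87} J. M. Marstrand, \emph{Packing circles in the plane}, Proc. London Math. Soc. (3) \textbf{55} (1987), 37--58.

\bibitem{Mat95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mo00} G. Mockenhaupt, \emph{Salem sets and restriction properties of Fourier transforms}, Geom. Funct. Anal. \textbf{10} (2000), 1579--1587.

\bibitem{MS18} C. Mosquera and P. Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 823--834.

\bibitem{O06} D. M. Oberlin, \emph{Packing spheres and fractal Strichartz estimates in $\RR^d$ for $d\ge3$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3201--3209.

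\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{SS18} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.

\bibitem{SS22} P. Shmerkin and V. Suomala, \emph{New bounds on Cantor maximal operators}, arXiv:2106.14818.

\bibitem{W97} T. Wolff, \emph{A Kakeya-type problem for circles}, Amer. J. Math. \textbf{119} (1997), 985--1026.

\bibitem{W00} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
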